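\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}

\newcommand{\BF}{\mathbb F}
\newcommand{\BN}{\mathbb N}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\perf}{{\mathrm{perf}}}
\newcommand{\cris}{{\mathrm{cris}}}
\newcommand{\fl}{{\mathrm{fl}}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
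\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Crystals on singular schemes via the perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld described crystals and isocrystals on a Frobenius-smooth $\BF_p$-scheme $X$ as sheaves on $W(X_\perf)$ with a descent datum. We prove that for vector bundles and their cohomology this description holds, up to a bounded power of Frobenius, on every $F$-finite Noetherian scheme, with no restriction on the singularities. The result is integral. For $F$-isocrystals it gives an equivalence of categories.

We also show that a locally Noetherian scheme satisfies Drinfeld's theorem on crystals in its original form if and only if it is regular.
\end{abstract}

\keywords{Crystal, $F$-isocrystal, perfection, semiperfect ring, descent}
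\subjclass[2020]{Primary 14F30}
\maketitle

\section{Introduction}

All schemes in this article have characteristic $p>0$. The letter $F$ denotes the absolute Frobenius and the maps that it induces by functoriality.

\subsection{A theorem of Drinfeld}\label{ss:Drinfeld}
Given a scheme $X$, let $\cP_\bullet$ be the \v Cech nerve of the perfection $X_\perf\to X$. Each $\cP_n$ is semiperfect, so Fontaine's functor $A_\cris$ turns $\cP_\bullet$ into a simplicial $p$-adic formal scheme $\cA_\bullet$ with $\cA_0=W(X_\perf)$. No choices enter this construction.

Suppose that $X$ is \emph{Frobenius-smooth}, i.e., locally has a finite $p$-basis. Building on \cite[Thm.~1.10]{BMS}, Drinfeld proved the following \cite[Thm.~2.4.2]{Dr}:
\begin{enumerate}
\item[(I)] $\cA_\bullet$ is the nerve of a flat affine groupoid;
\item[(II)] evaluation on $\cA_\bullet$ is an equivalence between quasi-coherent crystals on $X$ and quasi-coherent sheaves on $\cA_0$ with a descent datum;
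\item[(III)] $R\Gamma_\cris(X,M)\to R\Gamma(\cA_\bullet,M)$ is an isomorphism for each quasi-coherent crystal~$M$.
\end{enumerate}
For Noetherian Frobenius-smooth $X$ he also identified isocrystals with vector bundles on the generic fiber of $\cA_\bullet$ \cite[Thm.~3.5.6]{Dr}.

\subsection{Removing the smoothness assumption}
These statements cannot be carried over literally to singular schemes. We show that for locally Noetherian $X$ each of (II) and (III) is equivalent to regularity (Theorem~\ref{t:regular}).

Our main result, Theorem~\ref{t:main}, says that for locally free crystals the failure is killed by Frobenius. Let $X$ be any Noetherian scheme which is \emph{$F$-finite}, i.e., whose Frobenius is a finite morphism. Then there is an integer $e$, depending only on $X$, such that (II) holds for finite locally free crystals up to the $e$-th power of Frobenius. In particular, for every vector bundle $E$ on $\cA_\bullet$ the pullback $F^{e*}E$ comes from a crystal. Similarly, in each degree the kernel and cokernel in (III) are killed by a power of Frobenius which is the same for all finite locally free $M$. Here $p$ is not inverted.

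The class of schemes allowed contains all schemes of finite type over a perfect field and the spectra of all complete Noetherian local rings with perfect residue field. They need not be reduced or locally complete intersections. The regular members of the class are precisely the Noetherian Frobenius-smooth schemes.

The examples of \S\ref{s:examples} show that the exponent must depend on $X$, and that neither local freeness nor the Noetherian assumption can be omitted. We do not know whether the exponent in (III) can be chosen independently of the degree, and we do not treat singular schemes that are not $F$-finite.

\subsection{Isocrystals}
Theorem~\ref{t:main} includes the corresponding statement for isocrystals. A Frobenius structure makes the power of Frobenius disappear. So on any $F$-finite Noetherian scheme, $F$-isocrystals are the same as Frobenius-equivariant vector bundles on the generic fiber of $\cA_\bullet$ (Corollary~\ref{c:main}).

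\subsection{Related work}
Crystals on a quasi-syntomic scheme can be described by its crystalline stack, see \cite{BL} and \cite[Prop.~2.4.5]{Bh}. The presentation of this stack by $\cA_\bullet$ in \cite[Appendix~A]{Dr} uses flatness of $X_\perf\to X$, which for Noetherian $X$ means regularity. Grammatica \cite[Thm.~3.2.3]{Gr} proves descent along the perfection for crystalline cohomology and the first step of the Nygaard filtration, again for Frobenius-smooth schemes.

More is known for singular varieties after inverting $p$. There is proper descent for convergent isocrystals \cite{O} and for rigid cohomology \cite{Ts}. Stacks computing convergent and rigid cohomology were introduced by D'Addezio \cite{DA} and Qin \cite{Q}. The presentation given in \cite{DA} depends on an embedding into a smooth formal scheme. In characteristic $p$, $h$-descent is known for vector bundles on perfect schemes \cite{BS1} and for $F$-divided bundles \cite{LZ}. Theorem~\ref{t:main} differs from these results in being integral, in bounding the power of Frobenius, and in using a cover which is neither flat nor of finite type.

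\subsection{The method}
We reduce to a descent problem for the rings $B(S)$ attached to semiperfect rings $S$; these are the rings $\mathbb A^{(0)}_{\mathrm{conv}}(S)$ of \cite[\S3.3]{DA}. Modulo $p$ the problem is solved in \S\ref{s:charp} by Noetherian induction. On the generic fiber, Gabber's local uniformization shows that a Frobenius twist of our cover splits \'etale locally (\S\ref{ss:generic}). The idea of lifting a cover of $X$ to a cover of a tube, at the cost of a nilpotent thickening, comes from Ogus's proof of proper descent. The two results are combined by successive approximation in \S\ref{ss:integral}.

\section{Crystals and the perfection}

\subsection{Notation and terminology}

\subsubsection{Three categories}
``Complete'' means $p$-adically complete and separated. For a complete ring $T$, let $\QCoh(T)$ be the limit of the categories of $T/p^r$-modules. For any ring $T$, let $\Bun(T)$ be the category of finite projective $T$-modules. For complete $T$, let $T^\fl$ be the completion of $T/T[p^\infty]$, and put
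\[
\Bun_\BQ(T):=\Bun(T^\fl[1/p]).
\]
The letter $\cC$ will stand for any one of $\QCoh$, $\Bun$, $\Bun_\BQ$.

Call a map of complete rings $T\to T'$ faithfully flat if it is so modulo each $p^r$. All three categories satisfy descent for such maps. For $\Bun_\BQ$ this is \cite[Prop.~3.5.2, 3.5.4]{Dr}, because $(T')^\fl=T'\hot_TT^\fl$. So $\cC$ extends to $p$-adic formal schemes by gluing, and we set $\cC(\cA_\bullet):=\Tot_n\cC(\cA_n)$. When (I) holds, this is the category attached to the quotient stack.

\subsubsection{Thickenings}
A \emph{thickening} over $X$ is a complete ring $T$ with a PD ideal $J\ni p$, compatible with the divided powers on $p\BZ_p$, and a morphism $\Spec\bar T\to X$, where $\bar T:=T/J$. Let $\cC(X_\cris)$ be the limit of $\cC(T)$ over all thickenings. It satisfies Zariski descent in $X$.

For $\cC=\QCoh$ we get the quasi-coherent crystals on the absolute crystalline site, and for $\cC=\Bun$ the finite locally free ones. Objects of $\Bun_\BQ(X_\cris)$ will be called \emph{isocrystals}. For Noetherian Frobenius-smooth $X$ this agrees with the terminology of \cite{Dr}, by \cite[Thm.~3.5.6]{Dr} and \S\ref{ss:charts} below.

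\subsubsection{The affine case}\label{sss:affine}
Let $X=\Spec R$. Thickenings have coproducts $T\sqcup T'$, given by completed PD envelopes. We will use two standard examples.

If $S$ is a semiperfect $R$-algebra, then $A_\cris(S)$ corepresents the functor $T\mapsto\Hom_R(S,\bar T)$ on thickenings, see \cite[\S2.2]{F}. Thus $A_\cris(S)\sqcup A_\cris(S')=A_\cris(S\otimes_RS')$.

Write $R=Q/\fa$, where $Q=\BF_p[x_i]$ is a polynomial ring in a possibly infinite set of variables. Let $D$ be the completed PD envelope of $\BZ_p[x_i]\to R$. It maps to every thickening $T$. If $\tilde x_i\in T$ lifts the image of $x_i$, then $T\sqcup D$ is the completed PD polynomial ring over $T$ in the variables $\xi_i=x_i-\tilde x_i$. Let $D^m$ be the coproduct of $m+1$ copies of $D$. Then $\cC(X_\cris)=\Tot\cC(D^\bullet)$, and the cohomology of a crystal $M$ is computed by $M(D^\bullet)$ \cite[Tag 07JN]{St}.

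\subsubsection{The comparison maps}
Evaluation on $\cA_\bullet$ gives a functor and, for each crystal $M$, a morphism
\[
\Phi:\cC(X_\cris)\to\cC(\cA_\bullet),\qquad
c_M:R\Gamma_\cris(X,M)\to R\Gamma(\cA_\bullet,M)=\Tot R\Gamma_\cris(\cP_\bullet,M).
\]
Let $K^i(M)$ be the $i$-th cohomology group of the cone of $c_M$. By functoriality, $\Phi$ commutes with $F^*$, and there are maps $F^*:K^i(M)\to K^i(F^*M)$.

\subsection{Working up to Frobenius}

\subsubsection{Categories}\label{sss:upto}
Let $\Phi:\mathcal D\to\mathcal D'$ be a functor commuting with given endofunctors $F^*$. We call $\Phi$ an \emph{equivalence up to Frobenius} if there is an integer $e\ge0$ such that
\begin{enumerate}
\item[(a)] if $u,u':M\to N$ and $\Phi(u)=\Phi(u')$, then $F^{e*}u=F^{e*}u'$;
\item[(b)] for every $v:\Phi M\to\Phi N$, the morphism $F^{e*}v$ comes from a morphism $F^{e*}M\to F^{e*}N$;
\item[(c)] for every $E\in\mathcal D'$, the object $F^{e*}E$ lies in the essential image of $\Phi$.
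\end{enumerate}
This holds if and only if the functor $\varinjlim_{F^*}\mathcal D^{\BN}\to\varinjlim_{F^*}(\mathcal D')^{\BN}$ is an equivalence. (For the ``if'' part, assemble a counterexample for each $e$ into a single sequence.) So equivalences up to Frobenius have the two-out-of-three property and are stable under finite 2-limits. This applies to $\Tot$, which for ordinary categories involves only the terms of degree $\le2$.

\subsubsection{Rings}
Consider rings equipped with an endomorphism $F$, and homomorphisms commuting with $F$. Call $\alpha:A\to A'$ a \emph{Frobenius isogeny} if there is $\beta:A'\to A$ with $\beta\alpha=F^e$ and $\alpha\beta=F^e$ for some $e$. An example is a surjection whose kernel is killed by a power of $F$. Frobenius isogenies have the two-out-of-three property. Their kernels and cokernels are killed by a power of $F$. They induce equivalences up to Frobenius on $\Bun$ and, for complete rings, on $\Bun_\BQ$.

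\subsubsection{Cosimplicial rings}\label{sss:D}
Let $A^\bullet=(A^n)_{n\ge-1}$ be an augmented cosimplicial ring with an endomorphism $F$. Write $H^n(A^\bullet)$ for the cohomology of the \emph{augmented} complex $0\to A^{-1}\to A^0\to\cdots$. We will consider two properties:
\begin{enumerate}
\item[(D1)] each $H^n(A^\bullet)$ is killed by a power of $F$;
\item[(D2)] $\Bun(A^{-1})\to\Tot_{n\ge0}\Bun(A^n)$ is an equivalence up to Frobenius.
\end{enumerate}
If $A^\bullet\to A'^\bullet$ is termwise a Frobenius isogeny, then each property holds for $A^\bullet$ if and only if it holds for $A'^\bullet$.

For $N\in\Bun(A^{-1})$ we have $H^n(N\otimes A^\bullet)=N\otimes H^n(A^\bullet)$. So if $F^e$ kills $H^n(A^\bullet)$, then
\begin{equation}\label{e:coeff}
F^{e*}:H^n(N\otimes A^\bullet)\to H^n(F^{e*}N\otimes A^\bullet)\quad\text{is zero for all }N.
\end{equation}
Taking for $N$ a module of homomorphisms and $n=-1,0$, we see that (D1) implies conditions (a) and (b) for the functor in (D2).

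\subsection{Formulation of the results}

\begin{thm}\label{t:main}
Let $X$ be an $F$-finite Noetherian scheme.

(i) The functor $\Phi:\Bun(X_\cris)\to\Bun(\cA_\bullet)$ is an equivalence up to Frobenius.

(ii) So is the functor $\Phi:\Bun_\BQ(X_\cris)\to\Bun_\BQ(\cA_\bullet)$.

(iii) For each $i$ there is an integer $e$ such that $F^{e*}:K^i(M)\to K^i(F^{e*}M)$ is zero for all $M\in\Bun(X_\cris)$.
\end{thm}

The proof occupies \S\S\ref{s:charp}--\ref{s:period}. A \emph{Frobenius structure} on an object $M$ is an isomorphism $F^*M\simeq M$, and an $F$-isocrystal is an isocrystal with a Frobenius structure.

\begin{cor}\label{c:main}
Let $X$ be an $F$-finite Noetherian scheme.

(i) The category of $F$-isocrystals on $X$ is equivalent to that of objects of $\Bun_\BQ(\cA_\bullet)$ with a Frobenius structure.

(ii) The map $R\varprojlim_FR\Gamma_\cris(X,\cO)\to R\varprojlim_FR\Gamma(\cA_\bullet,\cO)$ is an isomorphism. The same is true if $p$ is inverted before taking the limit.
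\end{cor}

\begin{proof}
Let $\mathcal D^F$ denote the category of objects of $\mathcal D$ with a Frobenius structure. On $\mathcal D^F$ the functor $F^*$ is isomorphic to the identity. Hence $\mathcal D^F=\varinjlim_{F^*}(\mathcal D^F)=(\varinjlim_{F^*}\mathcal D)^F$, and (i) follows from Theorem~\ref{t:main}(ii). Statement (ii) holds because $F$ is nilpotent on each $K^i(\cO)$.
\end{proof}

\begin{thm}\label{t:regular}
Let $X$ be locally Noetherian. If $X$ is regular, then statements {\rm(I)--(III)} of \S\ref{ss:Drinfeld} hold. If $X$ is not regular, then {\rm(II)} and {\rm(III)} both fail: some quasi-coherent crystal has a nonzero global section which vanishes on $W(X_\perf)$.
\end{thm}

The first half is a limit argument starting from the smooth case; the new part is the converse. The proof is given in \S\ref{ss:regular}.

\subsection{Charts}\label{ss:charts}
This subsection recalls, in the form that we need, the usual descent along the extraction of $p$-power roots (cf.\ \cite{BMS,Dr}).

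Let $X=\Spec R$. For a semiperfect $R$-algebra $Z$ and a thickening $T$, put $T_Z:=T\sqcup A_\cris(Z)$. Call $Z$ a \emph{chart} if $T\to T_Z$ is always faithfully flat and $T'_Z=T'\hot_TT_Z$ for every map of thickenings $T\to T'$. Write $Z^n$ for the tensor product over $R$ of $n+1$ copies of $Z$, so that $Z^{-1}=R$.

\begin{lem}\label{l:roots}
For any $x_1,\ldots,x_d\in R$, the algebra $Z=R\otimes_{\BF_p[x]}\BF_p[x^{1/p^\infty}]$ is a chart, provided that it is semiperfect.
\end{lem}

\begin{proof}
Choose lifts $\tilde x_i\in T$. Let $(T',J')$ be a thickening under $T$. An $R$-homomorphism $Z\to\bar T'$ amounts to a homomorphism $\BZ[x^{1/p^\infty}]\to T'$ sending each $x_i$ into $\tilde x_i+J'$. Let $T[\xi]^{\mathrm{PD}}$ be the PD polynomial ring in $\xi_1,\ldots,\xi_d$, and form
\[
T[\xi]^{\mathrm{PD}}\otimes_{\BZ[x]}\BZ[x^{1/p^\infty}],\qquad x_i\mapsto\tilde x_i+\xi_i.
\]
The divided powers extend to this ring by flatness, so its completion is $T_Z$. The displayed ring is free over $T$ on a basis containing $1$, and its formation commutes with base change.
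\end{proof}

\begin{lem}\label{l:chart}
Let $Z$ be a chart. Then $\Spf A_\cris(Z^\bullet)$ is the nerve of a flat groupoid. Moreover, $\cC(X_\cris)=\Tot\cC(A_\cris(Z^\bullet))$, and $M(A_\cris(Z^\bullet))$ computes the cohomology of any quasi-coherent crystal $M$.
\end{lem}

\begin{proof}
By the definition of a chart, $T\sqcup A_\cris(Z^\bullet)$ is the completed \v Cech nerve of the faithfully flat map $T\to T_Z$. Taking $T=A_\cris(Z)$ gives the first assertion.

Now consider the bicosimplicial thickening $D^m\sqcup A_\cris(Z^n)$. For fixed $m$, it is the \v Cech nerve of a faithfully flat cover of $D^m$. For fixed $n$, it is augmented by $A_\cris(Z^n)$ and has an extra degeneracy, because $D$ maps to $A_\cris(Z^n)$. Computing $\Tot$ in the two possible orders gives the other assertions.
\end{proof}

\subsection{Proof of Theorem~\ref{t:regular}}\label{ss:regular}

\subsubsection{The regular case}
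The statements are local, so let $X=\Spec R$. By Lemma~\ref{l:chart}, it suffices to show that $R_\perf$ is a chart. If $R$ is smooth over $\BF_p$, this follows from Lemma~\ref{l:roots} applied to local \'etale coordinates. In general, $R$ is a filtered colimit of smooth algebras $R_\lambda$ by Popescu's theorem \cite[Tag 07GC]{St}. By the universal property, $T_{R_\perf}$ is the completed colimit of the rings $T_{(R_\lambda)_\perf}$ formed over $R_\lambda$. Both conditions in the definition of a chart pass to the colimit.

\subsubsection{The singular case: a module}
If $X$ is not regular, it has a non-regular closed point $y$. Let $\Spec R$ be a neighborhood of $y$, and use the notation $Q,\fa,D$ of \S\ref{sss:affine}. Let $\fq\subset Q$ be the maximal ideal of $y$, and $k:=Q/\fq$.

Since $y$ is not regular, $H_2(L_{k/R})\ne0$ \cite[Prop.~8.12]{Iy}. The complex $L_{k/\BF_p}$ lives in degree $0$, so this group embeds into
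\[
H_1(L_{R/\BF_p}\otimes^L_Rk)=\Ker(\fa/\fq\fa\to\Omega^1_Q\otimes_Qk).
\]
Hence there is $f\in\fa\setminus\fq\fa$ with $\partial f/\partial x_i\in\fq$ for all $i$. The ring $D/p$ is the PD envelope of $\fa\subset Q$. Put $N:=(D/p)\otimes_Qk$.

We claim that $\gamma_{p^e}(f)\ne0$ in $N$ for all $e\ge1$. Consider the trivial square-zero extension $T:=Q/\fq\fa\oplus\bigoplus_{e\ge1}k\epsilon_e$. The kernel $J$ of $T\to R$ is a $k$-vector space with $J^2=0$. By \cite[Tag 07GS]{St}, any $p$-linear endomorphism of $J$ is the operation $\gamma_p$ of a PD structure. Choose one with $f\mapsto\epsilon_1$ and $\epsilon_e\mapsto\epsilon_{e+1}$. The resulting map $D/p\to T$ sends $\gamma_{p^e}(f)$ to a nonzero multiple of $\epsilon_e$, which is not in $\fq T$. This proves the claim.

\subsubsection{The singular case: a crystal}
By \S\ref{sss:affine}, the formula $M(T):=(T\sqcup D)\otimes_DN$ defines a crystal on $\Spec R$. It is supported at $y$, so it extends by zero to $X$. The elements $s_e:=1\otimes\gamma_{p^e}(f)$ are global sections of $M$. They are nonzero, as one sees using the codiagonal $D\sqcup D\to D$.

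Let $P:=R_\perf$. Then $(W(P)\sqcup D)/p=P[\xi]^{\mathrm{PD}}$, and the map $\tau:D/p\to P[\xi]^{\mathrm{PD}}$ sends $x_i$ to $x_i+\xi_i$. Since $f$ vanishes in $P$, Taylor's formula expresses $\tau(f)$ as a finite sum of terms of the form $\tau(\partial f/\partial x_i)\xi_i$ or $b\,\xi_i\xi_j$. For $n\ge p$, the $n$-th divided power of a term of the first kind lies in the ideal generated by $\tau(\fq)$. That of a term of the second kind is $b^n\xi_i^n\gamma_n(\xi_j)=0$. So $\gamma_n(\tau(f))$ lies in this ideal for all large $n$. Therefore $s_e$ vanishes in $M(W(P))$ for large $e$. \qed

\section{Descent in characteristic $p$}\label{s:charp}

\emph{In \S\S\ref{s:charp}--\ref{s:period}, $R$ is an $F$-finite Noetherian $\BF_p$-algebra, $P:=R_\perf$, and $P^n$ is the tensor product over $R$ of $n+1$ copies of $P$.}

\subsection{Two lemmas}
The first lemma is the standard descent along split maps. We include the proof because we also need the version for Banach algebras.

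\begin{lem}\label{l:split}
Let $A\to A^0$ be a ring homomorphism with an $A$-linear retraction $\rho$, and let $A^\bullet$ be its \v Cech nerve. Then $H^*(A^\bullet)=0$ and $\Bun(A)=\Tot\Bun(A^\bullet)$. The same holds for Banach $\BQ_p$-algebras if $\rho$ is continuous and the tensor products are completed.
\end{lem}

\begin{proof}
The maps $\rho\otimes\id$ form a contracting homotopy. This gives acyclicity and full faithfulness.

Let $E\in\Bun(A^0)$, and define $\iota:E\to A^0\otimes_AE$ by $\iota(x)=1\otimes x$. A descent datum on $E$ gives an $A^0$-linear section $\delta:E\to A^0\otimes_AE$ of the multiplication map, with $(1\otimes\delta)\delta=(1\otimes\iota)\delta$. Put $\pi:=(\rho\otimes1)\delta$. Applying $\rho$ to the first and to the second factor in this identity, we get
\[
\delta\pi=\iota\pi,\qquad(1\otimes\pi)\delta=\delta .
\]
The first equation shows that $\pi$ is an $A$-linear projector onto $M:=\Ker(\delta-\iota)$. The second shows that $\delta$ lands in $A^0\otimes_AM$. It is then inverse to the multiplication map $A^0\otimes_AM\to E$.

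Finitely many elements $m_j\in M$ generate $E$ over $A^0$. (In the Banach case, recall that a finitely generated Banach module has no proper dense submodule.) Since $E$ is projective, there are $A^0$-linear forms $\sigma_j$ with $x=\sum\sigma_j(x)m_j$ for all $x\in E$. Applying $\pi$, we get $m=\sum\rho(\sigma_j(m))m_j$ for $m\in M$. So $M$ is finite projective.
\end{proof}

The next argument is familiar from the theory of test elements in tight closure.

\begin{lem}\label{l:test}
If $R$ is reduced, there is an $R$-linear map $\psi:P\to R$ such that $\psi(1)$ is a non-zero-divisor.
\end{lem}

\begin{proof}
The total ring of fractions $K$ of $R$ is a finite product of fields, so there is a $K$-linear retraction $\pi:K^{1/p}\to K$. For $q=p^e$, taking $q$-th roots gives retractions $\pi_q:K^{1/pq}\to K^{1/q}$. Their composites define a $K$-linear retraction $\Pi:K_\perf\to K$.

By $F$-finiteness, $\pi(R^{1/p})\subset c^{-1}R$ for some non-zero-divisor $c\in R$. Then
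\[
\pi(c^{-2/p}R^{1/p})\subset\pi(c^{-1}R^{1/p})\subset c^{-2}R .
\]
So $\pi_q$ maps $c^{-2/pq}R^{1/pq}$ into $c^{-2/q}R^{1/q}$. Hence $\Pi(P)\subset c^{-2}R$, and we take $\psi:=c^2\Pi$.
\end{proof}

\subsection{Descent along $R\to R_\perf$}
For a cosimplicial ring $A^\bullet$, we write $h_0,h_1$ for the two images in $A^1$ of $h\in A^0$, and $g_{01},g_{02},g_{12}$ for the three images in $A^2$ of $g\in A^1$. The same notation is used for matrices.

\begin{prop}\label{p:charp}
For every $R$-algebra $A$, the augmented cosimplicial ring $A^\bullet:=A\otimes_RP^\bullet$ satisfies {\rm(D1)} and {\rm(D2)}.
\end{prop}

\begin{proof}
Suppose not. Let $\fb\subset R$ be maximal among the ideals such that the statement fails for some $R/\fb$-algebra $A$. The map $A^\bullet\to A^\bullet/\sqrt\fb A^\bullet$ is termwise a Frobenius isogeny, so $\fb$ is radical. Apply Lemma~\ref{l:test} to $R/\fb$ and compose with $P\to(R/\fb)_\perf$. We get a non-zero-divisor $t\in R/\fb$ and an $A$-linear map $\psi:A^0\to A$ with $\psi(1)=t$. By maximality, the proposition holds for $A/t$ and $A/t^2$. We will deduce it for $A$.

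\emph{Property (D1).} The maps $\psi\otimes\id$ form a homotopy between $t$ and $0$, so $t$ kills $H^n(A^\bullet)$. By (D1) for $A/t$, a fixed power of $F$ takes any class in $H^n(A^\bullet)$ to the class of a cocycle of the form $tz$. Since $t\,dz=0$, we have $d(t^{p-1}z^p)=t^{p-1}(dz)^p=0$. So $F(tz)=t\cdot t^{p-1}z^p$ is $t$ times a cocycle, and hence is a coboundary.

\emph{Property (D2).} Only condition (c) remains. Let $E\in\Tot\Bun(A^\bullet)$. After applying a power of $F^*$ independent of $E$, we may assume that $E/t^2$ descends to $A/t^2$. We claim that $F^*E$ then descends Zariski locally on $\Spec A$.

Over $A[1/t]$ this follows from Lemma~\ref{l:split}. Consider a point at which $t$ vanishes, and recall that $\Spec A^0\to\Spec A$ is a homeomorphism. After localizing $A$, the descended module is free, and its basis lifts to a basis of the $A^0$-module underlying $E$. The descent datum becomes a matrix $g=1+t^2v$ over $A^1$ with $g_{02}=g_{01}g_{12}$. Put
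\[
h:=1+t\,(1\otimes\psi)(v),\qquad\text{so that}\qquad th=(1\otimes\psi)(g).
\]
As in the proof of Hilbert's Theorem 90, we apply $1\otimes1\otimes\psi$ to the cocycle identity and obtain $t(h_0-gh_1)=0$. The entries of $h_0-gh_1$ are also divisible by $t$. So they have square zero, and $F(h)_0=F(g)F(h)_1$. Since $h\equiv1\bmod t$, the matrix $F(h)$ is invertible near our point. This proves the claim.

It remains to glue the local descents, which we may assume are given on principal open sets. Let $F^e$ kill $H^{-1}(A^\bullet)$ and $H^0(A^\bullet)$. It also kills their localizations. By \eqref{e:coeff}, after applying $F^{e*}$ the transition maps descend. After applying $F^{e*}$ once more, the descended maps satisfy the cocycle condition. The total power of Frobenius used does not depend on $E$.
\end{proof}

\section{Descent for period rings}\label{s:period}

\subsection{A class of semiperfect rings}
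Call an $\BF_p$-algebra $S$ \emph{finitely semiperfect} if its Frobenius is surjective with finitely generated kernel. This is a variant of the $f$-semiperfect rings of \cite{SW1}. As usual, $S^\flat:=\varprojlim_FS$.

\begin{lem}\label{l:fsp}
(i) If $S$ is finitely semiperfect, then $I:=\Ker(S^\flat\to S)$ is finitely generated.

(ii) If $S$ and $S'$ are finitely semiperfect $R$-algebras, then so is $S\otimes_RS'$.

(iii) If $x_1,\ldots,x_d$ generate $R$ as an $R^p$-algebra, then $Z:=R\otimes_{\BF_p[x]}\BF_p[x^{1/p^\infty}]$ is finitely semiperfect.
\end{lem}

\begin{proof}
(i) By assumption, $I=(f_1,\ldots,f_s)+F(I)$ for some $f_i\in I$. Also $S^\flat=\varprojlim S^\flat/F^e(I)$. So every element of $I$ is a convergent sum $\sum_{e,i}a_{ie}f_i^{p^e}=\sum_if_i\sum_ea_{ie}f_i^{p^e-1}$.

(ii) The Frobenius of $S\otimes_RS'$ is a composite of surjections $S\otimes_RS'\to S\otimes_{R^p}S'\to S\otimes_RS'$. The kernel of the first is generated by $\Ker F_S$ and $\Ker F_{S'}$. The kernel of the second is generated by the elements $x_i\otimes1-1\otimes x_i$, with $x_i$ as in (iii).

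(iii) The $p$-th power map $R\otimes_{\BF_p[x]}\BF_p[x^{1/p}]\to R$ is a surjection of Noetherian rings. Up to an isomorphism of the target, $F_Z$ is its base change along $\BF_p[x^{1/p}]\to\BF_p[x^{1/p^\infty}]$.
\end{proof}

\subsection{The rings $B(S)$}

\subsubsection{Sousperfectoid rings}\label{sss:sous}
A Banach $\BQ_p$-algebra $A$ is \emph{sousperfectoid} if it has a homomorphism to a perfectoid algebra which admits a continuous $A$-linear retraction. Such algebras are uniform and sheafy, and their class is stable under rational localizations and finite \'etale extensions \cite[Prop.~6.3.3, 6.3.4]{SW2}.

By an \emph{\'etale affinoid} over $\Spa(A,A^\circ)$ we mean a finite disjoint union of affinoids obtained by iterating these two operations. Suppose that $A$ is sousperfectoid and that $A'$ is the ring of an \'etale affinoid covering $\Spa(A,A^\circ)$. Then the completed \v Cech nerve of $A\to A'$ is acyclic, and finite projective modules descend along it \cite[Thm.~8.2.22]{KL}.

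\subsubsection{Definition}
Let $S$ be finitely semiperfect, and let $f_1,\ldots,f_s$ generate $\Ker(S^\flat\to S)$. Let $\Lambda$ be the completion of $W(S^\flat)[u_1,\ldots,u_s]$. Put
\[
r_i:=pu_i-[f_i],\qquad H:=\Lambda/(r_1,\ldots,r_s),\qquad B(S):=H/H[p^\infty].
\]
The next lemma is essentially contained in \cite[\S3.3]{DA}.

\begin{lem}\label{l:B}
(i) The group $H[p^\infty]$ is killed by a power of $p$. The rings $H$ and $B(S)$ are complete, and $B(S)[1/p]$ is sousperfectoid.

(ii) For every complete $p$-torsion-free ring $T$, one has $\Hom(B(S),T)=\Hom(S,T/p)$. In particular, $B(S)$ is functorial in $S$.
\end{lem}

\begin{proof}
The algebra $W(S^\flat)[1/p]$ is sousperfectoid, because its completed base change to $\BQ_p(p^{1/p^\infty})$ is perfectoid. Let $A$ be any sousperfectoid algebra, with its spectral norm, and let $g\in A$. By Gauss's lemma at each point of the Berkovich spectrum, multiplication by $u-g$ does not decrease the norm on the Tate algebra $A\langle u\rangle$. So the ideal $(u-g)$ is closed. The quotient is a rational localization of $A$, hence is again sousperfectoid.

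By induction on $s$, the $r_i$ generate a closed ideal of $\Lambda[1/p]$ with sousperfectoid quotient. Let $I'$ be the intersection of this ideal with $\Lambda$. The open mapping theorem gives $p^NI'\subset(r_1,\ldots,r_s)$ for some $N$. So $(r_1,\ldots,r_s)$ is open in $I'$, and hence closed in $\Lambda$. This proves (i).

For (ii), note that $\Hom(W(S^\flat),T)=\Hom(S^\flat,T/p)$. Such a homomorphism extends to $B(S)$, necessarily uniquely, if and only if it sends each $[f_i]$ into $pT$.
\end{proof}

The ideal $pB(S)$ has divided powers. So the map $S\to B(S)/p$ induces a natural homomorphism $A_\cris(S)\to B(S)$.

\begin{prop}\label{p:isogeny}
The maps $A_\cris(S)\to B(S)$ and $S\to B(S)/p$ are Frobenius isogenies.
\end{prop}

The first step of the proof is an explicit form of the principle that Frobenius kills higher homotopy \cite[\S11.1]{BS1}; compare also \cite[Lemma~2.28]{BS2}.

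\begin{proof}
Extend the Witt vector Frobenius to $\Lambda$ by $F(u_i):=p^{p-1}u_i^p$. Then
\[
F(r_i)=(pu_i)^p-[f_i]^p=\sigma_ir_i,\qquad\text{where }\sigma_i\equiv f_i^{p-1}\bmod p .
\]
So $F$ acts on $H$, compatibly with its action on $B(S)$.

\emph{Step 1: $F$ kills $H[p]$.} Suppose that $px=\sum c_ir_i$ in $\Lambda$. Let $a_i\in S^\flat$ be the constant term of $c_i$ modulo $p$. Then $\sum a_if_i=0$, and $F(c_i)\equiv a_i^p\bmod p$.

In $\BF_p[y_1,\ldots,y_s]$, put $\ell:=\sum y_i$. Then $\sum_i(y_i^{p-1}-\ell^{p-1})y_i=0$. By exactness of the Koszul complex, $y_i^{p-1}-\ell^{p-1}=\sum_jm_{ij}y_j$ for an alternating matrix $(m_{ij})$. Substituting $y_i=a_if_i$ and multiplying by $a_i$, we get
\[
a_i^pf_i^{p-1}=\sum\nolimits_jm_{ij}a_ia_jf_j .
\]
Lift $(-m_{ij}a_ia_j)$ to an alternating matrix $(\tilde m_{ij})$ over $\Lambda$. Then $F(c_i)\sigma_i=\sum_j\tilde m_{ij}r_j+pc_i'$ for some $c_i'\in\Lambda$. Hence
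\[
pF(x)=\sum F(c_i)\sigma_ir_i=p\sum c_i'r_i ,
\]
and $F(x)=0$ in $H$. By induction, $F^N$ kills $H[p^N]$. So $H\to B(S)$ is a Frobenius isogeny by Lemma~\ref{l:B}(i).

\emph{Step 2.} The canonical divided powers on $pH$ give a $W(S^\flat)$-linear PD homomorphism $\alpha:A_\cris(S)\to H$. Define $\beta:H\to A_\cris(S)$ to be the Frobenius on $W(S^\flat)$ and to send $u_i$ to $(p-1)!\,\gamma_p([f_i])$. Then $\beta\alpha=F$, because both sides are PD homomorphisms which agree on $W(S^\flat)$. Also $\alpha\beta=F$, because $(p-1)!\,\gamma_p(pu_i)=p^{p-1}u_i^p$. Together with Step 1, this proves the assertion about $A_\cris(S)\to B(S)$.

Consequently the composite $A_\cris(S)/p\to S\to B(S)/p$ is a Frobenius isogeny. So is its first arrow, which is a surjection whose kernel is killed by $F=\beta\alpha$. Hence so is the second arrow.
\end{proof}

\subsection{Descent on the generic fiber}\label{ss:generic}
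Fix a finitely semiperfect $R$-algebra $S$. For $a\ge0$, let $S_a$ denote $S$ viewed as an $R$-algebra via $R\xrightarrow{F^a}R\to S$. By Lemma~\ref{l:fsp}(ii), we can form the augmented cosimplicial ring
\[
B_a^\bullet:=B(S_a\otimes_RP^\bullet),\qquad B_a^{-1}=B(S).
\]
Put $A:=B(S)[1/p]$ and $Y:=\Spa(A,A^\circ)$. By Lemma~\ref{l:B}(ii), the functor $B$ takes tensor products to pushouts of complete $p$-torsion-free rings. So $B_a^\bullet[1/p]$ is the completed \v Cech nerve of the map of Banach algebras $A\to B_a^0[1/p]$.

\begin{lem}\label{l:local}
There exist $a\ge0$ and an \'etale affinoid covering $Y$, with ring $A'$, such that the map $A'\to A'\hot_AB_a^0[1/p]$ has a continuous $A'$-linear retraction.
\end{lem}

\begin{proof}
Take a point of $Y$ and a geometric point $\Spa(L,L^+)\to Y$ over it, with $L$ complete and algebraically closed. Let $U$ run through its \'etale affinoid neighborhoods. Then $\varinjlim_U\cO^+(U)/p=L^+/p$. Therefore
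\begin{equation}\label{e:V}
V:=\varinjlim\nolimits_U\varinjlim\nolimits_F\cO^+(U)/p=L^+/L^{\circ\circ}
\end{equation}
is a valuation ring with algebraically closed fraction field. The maps
\[
\iota:R\to S\to B(S)/p\to\cO^+(U)/p
\]
make $V$ an $R$-algebra.

The ring $R$ is excellent \cite{Ku}. So by Gabber's weak local uniformization theorem \cite[Exp.~VII, Thm.~1.1]{ILO}, $\Spec R$ has an $h$-cover by regular schemes of finite type over $R$. Such a cover is refined by a Zariski cover of a proper surjective $R$-scheme, so $\Spec V\to\Spec R$ lifts to it. Thus $R\to V$ factors through a finitely generated regular $R$-algebra $R'$. Being regular and $F$-finite, $R'$ is Frobenius-smooth (cf.\ \cite[Lemma~2.1.1]{Dr}). Since $V$ is local, we may assume that $R'$ has a finite $p$-basis $w=(w_1,\ldots,w_l)$. Then
\[
R'_\perf=R'\otimes_{\BF_p[w]}\BF_p[w^{1/p^\infty}].
\]

As $R'$ is finitely presented over $R$, the map $R'\to V$ factors through a term of \eqref{e:V}. So there exist $U$, $a$ and a homomorphism $\lambda:R'\to\cO^+(U)/p$ whose restriction to $R$ is $\iota F^a$. Lift the elements $\lambda(w_j)$ to $\cO^+(U)$, and use the lifts to form the completion $T$ of $\cO^+(U)\otimes_{\BZ[w]}\BZ[w^{1/p^\infty}]$.

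The ring $\cO^+(U)$ is complete and $p$-torsion-free, because $\cO(U)$ is uniform. As a module over it, $T$ is the completion of a free module with $1$ in its basis. So $T$ is $p$-torsion-free and has an $\cO^+(U)$-linear retraction onto $\cO^+(U)$. Moreover, $\lambda$ extends to $R'_\perf\to T/p$. Restricting to $P$, we get an $S$-algebra map $S_a\otimes_RP\to T/p$, and hence a $B(S)$-algebra map $B_a^0\to T$. The composite
\[
\cO(U)\hot_AB_a^0[1/p]\to T[1/p]\to\cO(U)
\]
is a retraction over $U$.

We can increase $a$ by composing $\lambda$ with $F$. \'Etale maps are open and $Y$ is quasi-compact, so finitely many such $U$ cover $Y$. Take their disjoint union and the largest $a$.
\end{proof}

\begin{prop}\label{p:generic}
For $a$ as in Lemma~\ref{l:local}, one has $H^*(B_a^\bullet[1/p])=0$ and $\Bun_\BQ(B(S))=\Tot\Bun_\BQ(B_a^\bullet)$.
\end{prop}

\begin{proof}
Let $A'^\bullet$ be the completed \v Cech nerve of $A\to A'$, and consider the rings $A'^m\hot_AB_a^n[1/p]$ for $m,n\ge-1$. For fixed $n\ge-1$, they form the \v Cech nerve of an \'etale cover of the sousperfectoid algebra $B_a^n[1/p]$. So acyclicity and descent hold in the $m$-direction by \S\ref{sss:sous}. For fixed $m\ge0$, they hold in the $n$-direction by Lemmas~\ref{l:local} and~\ref{l:split}. Computing $\Tot$ in the two possible orders gives the result for $m=-1$.
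\end{proof}

\subsection{Integral descent}\label{ss:integral}

\begin{prop}\label{p:integral}
For $a$ as in Lemma~\ref{l:local}, the ring $B^\bullet:=B_a^\bullet$ satisfies {\rm(D1)} and {\rm(D2)}.
\end{prop}

\begin{proof}
We will use two facts. First, $B^\bullet/p$ satisfies (D1) and (D2), by Proposition~\ref{p:isogeny} and Proposition~\ref{p:charp} applied to $S_a$. Second, each $H^n(B^\bullet)$ is killed by a power of $p$, by Proposition~\ref{p:generic} and the open mapping theorem.

\emph{Property (D1).} Since $B^\bullet$ is $p$-torsion-free, $H^n(B^\bullet)/p$ embeds into $H^n(B^\bullet/p)$. So some $F^e$ maps $H^n(B^\bullet)$ into $pH^n(B^\bullet)$. By the second fact, a power of $F^e$ kills $H^n(B^\bullet)$.

\emph{Property (D2).} Only condition (c) remains. Fix $N$ such that $p^N$ kills $H^1(B^\bullet)$ and $H^2(B^\bullet)$. Then $p^{2N}$ kills $H^1(B^\bullet/p^r)$ for every $r$.

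Let $E\in\Tot\Bun(B^\bullet)$. After applying a power of $F^*$ independent of $E$, we may assume that $E/p$ descends to $B(S)/p$. Lift the descended module to some $M\in\Bun(B(S))$. Identify the module underlying $E$ with $M\otimes B^0$, lifting the identification modulo $p$. The descent datum becomes an element
\[
g=1+p^rv\in\End(M)\otimes B^1,\qquad g_{02}=g_{01}g_{12},
\]
where initially $r=1$. The cocycle identity gives $dv\equiv0\bmod p^r$. We are free to replace $g$ by $h_0gh_1^{-1}$ for an invertible $h\in\End(M)\otimes B^0$, and we want to reach $g=1$.

Apply \eqref{e:coeff} to $B^\bullet/p$. After a further power of $F^*$, independent of $E$ and $r$, we have $v\equiv\eta_1-\eta_0\bmod p$ for some $\eta\in\End(M)\otimes B^0$. Taking $h=1+p^r\eta$ increases $r$ by one. After $4N$ such steps we have $r>4N$, and the power of $F^*$ used so far does not depend on $E$.

From now on Frobenius is not needed. There is $\eta$ with $p^{2N}v\equiv\eta_1-\eta_0\bmod p^r$. For $h=1+p^{r-2N}\eta$ we get
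\[
h_0gh_1^{-1}\equiv1\bmod p^{2r-4N},
\]
and $2r-4N>r$. We iterate this step. The product of the elements $h$ converges $p$-adically and transforms $g$ into $1$.
\end{proof}

\begin{cor}\label{c:row}
Let $S$ be a finitely semiperfect $R$-algebra. Then $A_\cris(S\otimes_RP^\bullet)$ satisfies {\rm(D1)}, {\rm(D2)}, and the analog of {\rm(D2)} for $\Bun_\BQ$.
\end{cor}

\begin{proof}
By Propositions~\ref{p:generic} and~\ref{p:integral}, the ring $B_a^\bullet$ has these three properties. By Proposition~\ref{p:isogeny}, so does $A_\cris(S_a\otimes_RP^\bullet)$. Finally,
\[
1\otimes F^a:S_a\otimes_RP^\bullet\to S\otimes_RP^\bullet
\]
is termwise a Frobenius isogeny, the map in the opposite direction being $F^a\otimes1$. It remains one after applying $A_\cris$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\subsubsection{The affine case}
Let $X=\Spec R$, and let $Z$ be as in Lemma~\ref{l:fsp}(iii). It is a chart by Lemma~\ref{l:roots}, and it has an $R$-algebra map to $P$. For $m,n\ge-1$, not both equal to $-1$, put
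\[
C^{m,n}:=A_\cris(Z^m\otimes_RP^n).
\]
Thus $\cA_n=\Spf C^{-1,n}$. For fixed $n\ge0$, the map $Z\to P$ provides the augmented cosimplicial thickening $C^{\bullet,n}$ with an extra degeneracy. Combining this with Lemma~\ref{l:chart}, we identify $\Phi$ with the functor
\[
\Tot_m\cC(C^{m,-1})\to\Tot_m\Tot_n\cC(C^{m,n}).
\]
For each $m\ge0$, Corollary~\ref{c:row} applies to $S=Z^m$. So statements (i) and (ii) follow from \S\ref{sss:upto}.

In the same way, the cone of $c_M$ is the total complex of $M(C^{m,n})$, where $m\ge0$ and $n\ge-1$. So $K^i(M)$ has a filtration, compatible with $F^*$, whose graded pieces are subquotients of the groups
\[
H^{i-m}\bigl(M(C^{m,-1})\otimes C^{m,\bullet}\bigr),\qquad0\le m\le i+1 .
\]
By Corollary~\ref{c:row} and \eqref{e:coeff}, some $F^{e*}$ is zero on all these groups, for all $M$. Then $F^{(i+2)e*}$ is zero on $K^i(M)$, which proves (iii).

\subsubsection{End of the proof}
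Suppose that the theorem holds for open subschemes $U$, $U'$ and $U\cap U'$. Then it holds for $U\cup U'$: for (i) and (ii) use \S\ref{sss:upto}, and for (iii) use the Mayer--Vietoris sequence. Induction on the number of affines in a cover now gives the theorem, first for separated $X$ and then in general. \qed

\section{Examples}\label{s:examples}

\subsection{The exponent depends on $X$}
Let $X=\Spec\BF_p[x]/(x^n)$. Then $\cA_\bullet$ is constant with value $\Spf\BZ_p$, so $H^1(\cA_\bullet,\cO)=0$. Crystalline cohomology is computed by $d:D\to D\,dx$, where $D$ is the completion of $\bigoplus_m\BZ_p\cdot x^m/\lfloor m/n\rfloor!$. The form
\[
F^e(x^{p-1}dx)=d(x^{p^{e+1}}/p)
\]
is exact in this complex only if $p^e\ge n$. So the exponent in Theorem~\ref{t:main}(iii) is unbounded already for $i=1$ and $\dim X=0$.

\subsection{Non-Noetherian schemes}
Let $S=\BF_p[x^{1/p^\infty}]/(x)$. The Frobenius of $X=\Spec S$ is finite and finitely presented, and $\cA_\bullet$ is again constant. The element $[x]\in A_\cris(S)=H^0_\cris(X,\cO)$ vanishes on $\cA_0$, but no power of $F$ kills it. So Theorem~\ref{t:main} fails for $X$.

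\subsection{Crystals that are not locally free}
Brenner \cite{Br} showed that Frobenius closure has no uniform test exponent. More precisely, there is a two-dimensional normal domain $R$ of finite type over a finite field with the following property: for every $e$ there are an ideal $\fb\subset R$ and an element $z\in R\cap\fb R_\perf$ such that $z^{p^{e+1}}\notin\fb^{[p^{e+1}]}$. Here $\fb^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $\fb$.

For a thickening $T$ over $R$, taking $p$-th powers of lifts defines a homomorphism $R\to T/p$. Put $M(T):=T/p\otimes_RR/\fb$. This is a finitely presented crystal with a global section $s=1\otimes z$, which vanishes on $W(R_\perf)$. The value of $F^{e*}s$ on the thickening $T=R$ is the class of $z^{p^{e+1}}$ in $R/\fb^{[p^{e+1}]}$, which is nonzero. So no exponent satisfies condition (a) of \S\ref{sss:upto} for all finitely presented crystals on $\Spec R$.

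\begin{thebibliography}{BMS}

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Non-abelian $p$-adic Hodge theory and stacks}, arXiv:2611.13877.

\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES {\bf 129} (2019), 199--310.

\bibitem[BS1]{BS1} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. {\bf 209} (2017), 329--423.

\bibitem[BS2]{BS2} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. {\bf 196} (2022), 1135--1275.

\bibitem[Br]{Br} H.~Brenner, \emph{Bounds for test exponents}, Compos. Math. {\bf 142} (2006), 451--463.

\bibitem[DA]{DA} M.~D'Addezio, \emph{The convergent stack}, arXiv:2606.10573.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{A stacky approach to crystals}, arXiv:1810.11853.

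\bibitem[F]{F} J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque {\bf 223} (1994), 59--111.

\bibitem[Gr]{Gr} L.~Grammatica, \emph{Some applications of the Nygaard filtration and quasisyntomic descent in positive characteristic}, arXiv:2507.08568.

\bibitem[ILO]{ILO} L.~Illusie, Y.~Laszlo, and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque {\bf 363--364} (2014).

\bibitem[Iy]{Iy} S.~Iyengar, \emph{Andr\'e--Quillen homology of commutative algebras}, in: Interactions between homotopy theory and algebra, Contemp. Math. {\bf 436} (2007), 203--234.

\bibitem[KL]{KL} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque {\bf 371} (2015).

\bibitem[Ku]{Ku} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. {\bf 98} (1976), 999--1013.

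\bibitem[LZ]{LZ} A.~Langer and L.~Zhang, \emph{$F$-divided bundles on normal $F$-finite schemes}, arXiv:2510.10582.

\bibitem[O]{O} A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology II: convergent isocrystals}, Duke Math. J. {\bf 51} (1984), 765--850.

\bibitem[Q]{Q} J.~Qin, \emph{The arithmetic de Rham stack}, arXiv:2608.20203.

\bibitem[SW1]{SW1} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. {\bf 1} (2013), 145--237.

\bibitem[SW2]{SW2} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies {\bf 207}, Princeton University Press, 2020.

\bibitem[St]{St} \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ts]{Ts} N.~Tsuzuki, \emph{Cohomological descent of rigid cohomology for proper coverings}, Invent. Math. {\bf 151} (2003), 101--133.

\end{thebibliography}
\end{document}
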